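\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Emp}{}
\newtheorem{Def}[Th]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\Sig}{\Sigma}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Tame symbols and finiteness of $K_2$-Lagrangian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

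\begin{abstract}
We solve the finiteness problem for $K_2$-Lagrangian subvarieties of $(\C^\times)^{2n}$ in every dimension. Those of bounded degree are infinite in number, but we show that they all arise from finitely many Lagrangian subvarieties of larger tori by setting coordinates equal to roots of unity. This is an algebraic analog of the J{\o}rgensen--Thurston theorem on Dehn fillings. Only finitely many remain once the order of the tame symbols, or the degree of the field of definition, is bounded. In particular, 3-manifolds bounded by a given number of tori have only finitely many eigenvalue varieties of each degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{Emp}
The Steinberg relation says that the symbol $\{x,y\}$ vanishes on the line $x+y=1$. Topology supplies many more curves of this kind. Cooper, Culler, Gillet, Long, and Shalen showed that $\{x,y\}$ has finite order on every component of the curve defined by the $A$-polynomial of a knot \cite{CCGLS}.

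The higher-dimensional notion is usually attributed to Kontsevich (see also \cite{DGG}). On the torus $\T_n=(\C^\times)^{2n}$ with coordinates $x_1,y_1,\dots,x_n,y_n$ put
$$\xi=\sum_{i=1}^n\{x_i,y_i\},\qquad \Omega=\sum_{i=1}^n\dlog x_i\wedge\dlog y_i.$$
An irreducible closed $n$-dimensional subvariety $L\subset\T_n$ is a {\it Lagrangian} if $\Omega|_L=0$. It is a {\it $K_2$-Lagrangian} if $\xi|_L$ has finite order in $K_2(\C(L))$. In the latter case the tame symbols of $\xi|_L$ along all divisors on all models of $L$ are roots of unity. We call the least common multiple of their orders the {\it level} of $L$.

Every $K_2$-Lagrangian is {\it quantizable}: it is a Lagrangian, and the periods of $\sum\log x_i\dlog y_i$ on it lie in $4\pi^2\Q$ (see \cite{GS} and Definition~\ref{D:quant}). In particular, the form
$$\eta=\sum_{i=1}^n\big(\log|x_i|\,d\arg y_i-\log|y_i|\,d\arg x_i\big)$$
is exact on its smooth part. Plane curves on which $\eta$ is exact were studied by Guilloux and March\'e \cite{GM}. They obtained finiteness results for such curves over $\Q$ in genus at most one and left higher genus open.

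We consider the finiteness problem for $K_2$-Lagrangians of bounded degree, with no restriction on the dimension, the singularities, or the field of definition. The first step is the following.

\begin{ThA}
Every $K_2$-Lagrangian is defined over a number field. For given $n$, $d$, and $f$, only finitely many $K_2$-Lagrangians in $\T_n$ of degree at most $d$ are defined over fields of degree at most $f$.
\end{ThA}

The bound on the field cannot be dropped, even modulo translations. For every root of unity $\zeta$ the conic $y=(1-x)(1-\zeta x)$ is a $K_2$-Lagrangian. These conics have a common origin, however. The symbol $\{x,y\}+\{z,w\}$ vanishes on the surface
$$y=(1-x)(1-zx),\qquad w=1-zx$$
in $\T_2$, and the conics are obtained by putting $z=\zeta$ and forgetting $w$.

In general, write the coordinates of $\T_{n+k}$ as $(x,y,z,w)$, where $k\geq0$. Let $\Lambda\subset\T_{n+k}$ be a Lagrangian and $\zeta\in(\C^\times)^k$ a point of finite order. Project $\Lambda\cap\{z=\zeta\}$ to $\T_n$ and take the closure. Its $n$-dimensional components will be called the {\it fillings of $\Lambda$ at $\zeta$}. Our main result says that filling is the only reason for finiteness to fail.

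\begin{ThB}
For given $n$ and $d$ there are finitely many quantizable Lagrangians $\Lambda_j\subset\T_{n+k_j}$ and an integer $N\geq1$ with the following property. Every $K_2$-Lagrangian $L\subset\T_n$ of degree at most $d$ and level $r$ is a filling of one of the $\Lambda_j$ at a point $\zeta$ with $\zeta^{Nr}=1$. Moreover, the order of $\xi|_L$ divides $Nr$.
\end{ThB}

When $\Lambda$ comes from a 3-manifold, setting an eigenvalue equal to a root of unity corresponds to an orbifold Dehn filling. Theorem~B thus resembles the theorem of J{\o}rgensen and Thurston that hyperbolic 3-manifolds of bounded volume are Dehn fillings of finitely many manifolds \cite{Th}, with the degree in place of the volume. To our knowledge it is new already for plane curves.

The difficulty is that the order of the symbol is not bounded, so the $K_2$-Lagrangians of a given degree are not cut out by algebraic equations in the parameter space. We show that their parameters are algebraic integers with bounded conjugates. Such points must be analytically dense somewhere in their Zariski closure. Since the periods are real at these points, the Zariski closure acquires an antiholomorphic reflection. By Hodge theory the reflection forces the periods to be linear in the logarithms of the tame symbols, and this produces the new coordinates $z$ and $w$.
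\end{Emp}

\begin{Emp}
Section 2 attaches coordinates to a subvariety, bounds them at every place, and proves Theorem~A. Section 3 contains the density statement for algebraic integers. In section 4 we study periods in families and prove Theorem~B. Section 5 applies both theorems to eigenvalue varieties. The facts from $K$-theory and Hodge theory that we use are stated in the appendix.
\end{Emp}

\begin{Emp}{\it Remarks.}
Propositions~\ref{P:denominator} and \ref{P:integral} extend two properties of the $A$-polynomial: its edge polynomials are cyclotomic \cite{CCGLS}, and its corner coefficients are $\pm1$ \cite{CL}. The use of tame symbols for the first of these goes back to \cite{CCGLS}.

It is a standard observation that the periods of a Lagrangian detect its deformations, so that $K_2$-Lagrangians are rigid. For a {\it fixed} order of $\xi|_L$ one could combine this with the algebraicity of zero loci of normal functions \cite{BP}. Theorem~B treats all orders at once. In this respect it is closer to the work of Masser and Zannier on torsion in families \cite{MZ}, although we count no rational points. The argument of section 3 follows the classical method of Fekete \cite{F}.

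We do not prove that the $\Lambda_j$ are themselves $K_2$-Lagrangians. This would require an injectivity statement for the regulator that is not known. Nor do we give a procedure for listing them.
\end{Emp}

\begin{Emp}
Varieties are over $\C$ unless stated otherwise, and $\ov\Q\subset\C$. The group $K_2$ is written additively. The degree of a subvariety of $\T_n$ is that of its closure in $\mathbb P^{2n}$. We fix $n$ and $d$. In section 2 the word {\it bounded} means bounded in terms of $n$ and $d$ only.
\end{Emp}

\section{Coordinates of a $K_2$-Lagrangian}\label{S:coord}

Here we encode a subvariety by a point of an affine space. For a $K_2$-Lagrangian, tame symbols control this point at the finite places, and the form $\eta$ controls it at the infinite ones.

\subsection{Horizontal subvarieties}

Call an irreducible $n$-dimensional subvariety $L\subset\T_n$ {\it horizontal} if $x_1,\dots,x_n$ are algebraically independent on it. On a Lagrangian subspace of a symplectic vector space one can choose coordinates by taking one from each Darboux pair. Hence every Lagrangian becomes horizontal after some of the substitutions $(x_i,y_i)\mapsto(y_i,x_i^{-1})$. These preserve $\xi$, commute with filling, and change the degree by a bounded factor. It is therefore enough to prove Theorems A and B for horizontal $L$.

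Let $L$ be horizontal of degree at most $d$. Let $\chi_i\in\C(x)[s]$ be the characteristic polynomial of $y_i$ in the finite extension $\C(L)/\C(x)$. Let $a\in\C[x]$ be the least common denominator of the coefficients of $\chi_1,\dots,\chi_n$, normalized to have lexicographically leading coefficient~1. The functions $ay_i$ are integral over $\C[x]$, so
$$R(x,u,s)=\operatorname{Norm}_{\C(L)/\C(x)}\big(s-a(x)(u_1y_1+\dots+u_ny_n)\big)$$
is a polynomial in $x$, $u$, and $s$. The projection of $L$ to the coordinates $(x,y_i)$ is a hypersurface of degree at most $d$. Hence $a$ and $R$ have bounded degrees.

\begin{Def}
The {\it coordinate vector} $c(L)\in\C^q$ is the list of all coefficients of $a$ and $R$. Here $q$ depends only on $n$ and $d$.
\end{Def}

When $a(x)\neq0$, the linear factors of $R(x,u,s)$ correspond to the points over $x$ of the closure of $L$ in $(\C^\times)^n\times\C^n$. Thus $c(L)$ determines $L$:
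\begin{equation}\label{e:recover}
L\cap\{a\neq0\}=\{(x,y)\in\T_n:\ a(x)\neq0,\ R(x,u,a(x)\,u\cdot y)=0\text{ for all }u\}.
\end{equation}
The assignment $L\mapsto c(L)$ commutes with automorphisms of $\C$.

\subsection{Bounds at all places}

In this subsection $L$ is a horizontal $K_2$-Lagrangian of degree at most $d$. If $v$ is a discrete valuation with $v(x_1)=\dots=v(x_n)=0$, the tame symbol of $\xi$ is
\begin{equation}\label{e:tame}
\p_v\xi=\bar x_1^{\,v(y_1)}\cdots\bar x_n^{\,v(y_n)},
\end{equation}
where the bar denotes the residue class.

\begin{Prop}\label{P:denominator}
The polynomial $a$ is a product of a monomial and of binomials $x^\alpha-\zeta x^\beta$, where each $\zeta$ is a root of unity. In particular, its coefficients are bounded algebraic integers.
\end{Prop}

\begin{proof}
Let $h$ be an irreducible factor of $a$ other than a variable. A coefficient of some $\chi_i$ has a pole along $h=0$. Therefore $v(y_i)<0$ for some extension $v$ of the $h$-adic valuation to $\C(L)$. The tame symbol \eqref{e:tame} has finite order, so a non-constant monomial equals a root of unity on $h=0$. This forces $h$ to be a scalar multiple of a binomial of the stated form. The scalars disappear because of the normalization of $a$.
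\end{proof}

\begin{Prop}\label{P:bounded}
The vector $c(L)$ is bounded.
\end{Prop}

\begin{proof}
Choose a smooth dense open subset $L^\circ\subset L$ which is a finite unramified covering of an open subset $X^\circ\subset(\C^\times)^n\setminus\{a=0\}$. Fix $x'=(x_2,\dots,x_n)$ with all $|x_j|=1$ such that $(t,x')\in X^\circ$ for all but finitely many $t$. Such $x'$ are dense in the compact torus.

Consider the irreducible factors $Q(t,s)$ of $(a\chi_1)(t,x',s)$ that involve $s$, other than $s$ and $s-1$. Mark the zeros of their discriminants and leading coefficients with respect to $s$, and the zeros of $Q(t,0)$ and $Q(t,1)$. The number of marked points is bounded. Hence $\{1<|t|<2\}$ contains a concentric annulus without marked points whose width $\varepsilon$ is bounded below. In the middle third of this annulus choose a circle $|t|=\varrho$ on which $(t,x')\in X^\circ$.

Let $s(t)$ be the value of $y_1$ on a local sheet of $L^\circ$ over this circle. We claim that it is bounded. We may assume that $s(t)$ is not identically~1. Then it is a root of one of the factors $Q$, and it continues analytically along every path in the annulus, omitting the values 0 and 1. It first returns to its initial value after $k\leq d$ turns, tracing a simple loop on the curve $Q=0$. Let $W$ be the winding number of $s(t)$ along this loop.

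The number $W$ is bounded. Indeed, for each real $\theta$ the loop has at least $|W|$ points with $s\in e^{i\theta}\R$. They satisfy
$$Q(t,s)=0,\qquad \ov Q(\varrho^2/t,\,e^{-2i\theta}s)=0.$$
Since $Q$ contains two different powers of $s$, these two irreducible curves are distinct for general $\theta$, and B\'ezout's theorem applies.

A multiple of the loop lifts to a loop in $L^\circ$. On the lift the terms of $\eta$ with index $j\geq2$ vanish, because $x_j$ is constant of modulus~1. The exactness of $\eta$ now gives
$$\frac1{2\pi k}\int\log|s(t)|\,d\arg t=\frac{W\log\varrho}{k}.$$
So $|s(t)|$ is bounded at one point of the loop. By Schottky's theorem, a holomorphic function on a disc which omits 0 and 1 is bounded on the concentric disc of half the radius in terms of a bound at the center. We apply this along a chain of boundedly many discs of radius $\varepsilon/3$ and obtain the claim.

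It follows that the coefficients of $a\chi_1$, which are polynomials in $x$, are bounded at $(t,x')$ for $|t|=\varrho$. By the maximum principle and continuity they are bounded on the torus $|x_1|=\dots=|x_n|=1$. Hence all values of $ay_1$ over this torus are bounded, being roots of a monic polynomial with bounded coefficients. The same holds for each $ay_i$. Thus $R$ is bounded when all its arguments have modulus~1, and so are its coefficients.
\end{proof}

\begin{Prop}\label{P:integral}
The entries of $c(L)$ are algebraic integers.
\end{Prop}

\begin{proof}
An automorphism of $\C$ takes $L$ to a horizontal $K_2$-Lagrangian of the same degree. By Proposition~\ref{P:bounded}, each entry of $c(L)$ has a bounded orbit under $\operatorname{Aut}\C$. It is therefore algebraic. By \eqref{e:recover}, $L$ is defined over the number field $K$ generated by these entries, and $\xi$ has finite order in $K_2(K(L))$ by (K1) of the appendix.

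Fix a prime of $K$. Let $v$ be any extension to $K(L)$ of the corresponding Gauss valuation of $K(x)$. The residue classes $\bar x_j$ are algebraically independent over the prime field. Since \eqref{e:tame} has finite order, $v(y_i)=0$ for all $i$. Also $v(a)\geq0$ by Proposition~\ref{P:denominator}. Hence the Gauss valuation of $R$ is non-negative, that is, its coefficients are integral at the given prime.
\end{proof}

\subsection{Main theorem}

We collect these statements.

\begin{Th}\label{T:sigma}
Let $\Sig\subset\C^q$ be the set of coordinate vectors of all horizontal $K_2$-Lagrangians of degree at most $d$. Then $\Sig$ is bounded, consists of points with algebraic integer entries, and is stable under $\Gal(\ov\Q/\Q)$.
\end{Th}

Theorem~A follows, because there are only finitely many algebraic integers of bounded degree with bounded conjugates.

\section{Analytic Density}\label{S:density}

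A Zariski dense set may lie in a transcendental analytic hypersurface. We show that this cannot happen everywhere for a set with the properties listed in Theorem~\ref{T:sigma}.

\begin{Def}
A subset of a complex manifold is {\it analytically dense at a point} if no non-zero holomorphic germ at this point vanishes on all nearby points of the subset.
\end{Def}

Such a point lies in the closure of the subset, as one sees by taking the germ~1.

\begin{Prop}\label{P:density}
Let $Z\subset\C^q$ be an irreducible closed subvariety of dimension $m\geq1$ in which $\Sig\cap Z$ is Zariski dense. Let $Z^\circ\subset Z$ be a smooth dense open subset defined over $\ov\Q$. Then $\Sig\cap Z^\circ$ is analytically dense at some point of $Z^\circ$.
\end{Prop}

\begin{proof}
Choose a number field $K$ over which $Z$ and $Z^\circ$ are defined, and put $f=[K:\Q]$. Choose a polynomial $h$ with coefficients in the integers of $K$ that vanishes on $Z\setminus Z^\circ$ but not on $Z$.

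Let $c\in\Sig\cap Z$ and $h(c)\neq0$. Then $h(c)$ is a non-zero algebraic integer, and its conjugates are bounded independently of $c$. Its norm is at least~1 in modulus. Hence there is an $\varepsilon>0$, independent of $c$, such that at least half of the conjugates of $c$ over $K$ belong to
$$\Sig_\varepsilon=\{c'\in\Sig\cap Z:\ |h(c')|\geq\varepsilon\}.$$
The closure of $\Sig_\varepsilon$ is a compact subset of $Z^\circ$.

Suppose the statement is false. Then each point of this closure is the center of a small coordinate polydisc $\Delta$, with coordinates $(t',t_m)$, in which $\Sig$ lies in the zero set of a Weierstrass polynomial, say of degree $l$ in $t_m$. By the Weierstrass division theorem with bounds (\cite{H}, Theorem 6.1.1), we can choose $\Delta$ so that every bounded holomorphic function $g$ on $\Delta$ satisfies
\begin{equation}\label{e:division}
g=\sum_{i<l}g_i(t')\,t_m^i\ \text{ on }\Sig\cap\Delta,\qquad \sup|g_i|\leq C_\Delta\sup|g|,
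\end{equation}
with $g_i$ holomorphic. Finitely many of the smaller polydiscs $\frac12\Delta$ cover $\Sig_\varepsilon$.

Pick $m$ coordinates of $\C^q$ that are algebraically independent on $Z$. For a large integer $\delta$ consider the polynomials in them which have degree at most $\delta$ in each variable and integer coefficients in $[0,e^\delta]$. There are at least $\exp(\delta^{m+1})$ of these. They and their differences are at most $e^{C\delta}$ in modulus on $\Sig$ and on our polydiscs, for a constant $C>0$ independent of $\delta$.

Fix $M>2fC$. By Cauchy's estimates, the functions $g_i$ in \eqref{e:division} are determined on $\frac12\Delta$ within $e^{-(M+1)\delta}$ by their Taylor coefficients of order $O(\delta)$, each given to $O(\delta)$ digits. There are $O(\delta^{m-1})$ such coefficients. So our polynomials fall into $\exp O(\delta^m)$ classes such that two members of one class differ by at most $e^{-M\delta}$ on $\Sig_\varepsilon$. For large $\delta$ some class has two members. Their difference $P$ does not vanish identically on $Z$.

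Now let $c$ be as above and $D=[K(c):\Q]$. At least $D/2f$ of the embeddings of $K(c)$ take $c$ into $\Sig_\varepsilon$, and all of them take it into $\Sig$. Therefore
$$\big|\operatorname{Norm}_{K(c)/\Q}P(c)\big|\leq\exp\big(D\delta(C-M/2f)\big)<1.$$
As $P(c)$ is an algebraic integer, it is zero. Thus $hP$ vanishes on $\Sig\cap Z$, which contradicts Zariski density.
\end{proof}

\section{Families of Lagrangians}\label{S:families}

Throughout this section $Z\subset\C^q$ is an irreducible closed subvariety of dimension $m\geq1$ in which $\Sig\cap Z$ is Zariski dense. It is defined over $\ov\Q$. We will assemble the Lagrangians parametrized by $Z$ into a single Lagrangian in $\T_{n+m}$.

\subsection{Periods and tame symbols}

The coordinate vectors of all horizontal Lagrangians of degree at most $d$ form a constructible set defined over $\Q$, since all the polynomials involved have bounded degree. This set contains $\Sig$, hence also a dense open subset of $Z$. Over this subset \eqref{e:recover} is a family of pairwise distinct Lagrangians.

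Apply resolution of singularities to the geometric generic fiber and spread out. We obtain the following data over $\ov\Q$:
\begin{itemize}
\item a smooth connected quasi-projective variety $B$ with an \'etale map to $Z$;
\item a smooth projective family $\ov\cX\to B$ with connected fibers;
\item a relative simple normal crossing divisor $D_1\cup\dots\cup D_l$ in $\ov\cX$, where each $D_i\to B$ has irreducible fibers;
\item a map from its complement $\cX$ to $\T_n$ which identifies each fiber $\cX_b$ with a dense open subset of the corresponding Lagrangian $L_b$.
\end{itemize}
Call $b\in B$ {\it special} if its image lies in $\Sig$. Special points remain Zariski dense whenever $B$ is replaced by a connected variety \'etale over it.

For a tangent vector $v$ at $b$, contract $\Omega$ with a local logarithmic lift of $v$ and restrict to the fiber. The result $\varphi(v)$ does not depend on the lift, because $\Omega$ vanishes on the fibers. It is a logarithmic 1-form, so
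$$\varphi(v)\in F^1H^1(\cX_b,\C).$$

The map $v\mapsto\varphi(v)$ is injective at a general point of $B$. Indeed, since $L_b$ is Lagrangian, $\varphi(v)=0$ means that the displacement along $v$ is tangent to $L_b$. If a local vector field lay in the kernel, $L_b$ would be constant along its trajectories, which it is not. Shrink $B$ so that $\varphi$ is injective everywhere. By Proposition~\ref{P:density} the special points are analytically dense at some point $b_0\in B$.

Put $H=H^1(\cX_{b_0},\C)$, and let $\rho$ be the monodromy representation of $\pi_1(B,b_0)$ on $H$. On a small ball $U$ around $b_0$, choose continuous branches of the periods \eqref{e:regulator} over loops that form a basis of rational homology. By (R3) this gives a holomorphic immersion
\begin{equation}\label{e:periodmap}
\nu:U\to H,\qquad d\nu=\varphi.
\end{equation}
At the special points, $\nu$ takes values in $4\pi^2H^1(\cX_{b_0},\Q)$.

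Let $\tau_i$ be the tame symbol of $\xi$ along $D_i$. On a fiber, $\dlog\tau_i$ is, up to sign, the residue of $\Omega$, hence zero. So $\tau_i$ is an invertible function on $B$. By (R2) and (R3),
\begin{equation}\label{e:residue}
\res_{D_i}\varphi(v)=\dlog\tau_i(v).
\end{equation}
At the special points all $\tau_i$ are roots of unity. By Laurent's theorem \cite{L}, an irreducible subvariety of a torus with a Zariski dense set of torsion points is a torsion translate of a subtorus. Hence there are monomials $z_1,\dots,z_k$ in the $\tau_i$ which are algebraically independent on $B$, and such that each $\tau_i$ is a root of unity times a monomial in the $z_j$.

\subsection{The reflection}

\begin{Prop}\label{P:reflection}
We have $k=m$, and $z:B\to(\C^\times)^m$ is \'etale at $b_0$. The germ $(B,b_0)$ has an antiholomorphic involution $\sigma$ such that
$$\nu\circ\sigma=\ov\nu,\qquad z_j\circ\sigma=1/\ov z_j.$$
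\end{Prop}

\begin{proof}
The map $\nu$ is real at the special points, hence at $b_0$. Let $\Gamma$ be the germ at $\nu(b_0)$ of the submanifold parametrized by $\nu$. The equations of the conjugate germ $\ov\Gamma$ vanish at the images of the nearby special points. By analytic density they vanish on $\Gamma$, so $\Gamma=\ov\Gamma$. Let $\sigma$ be the involution induced by complex conjugation. Its fixed set $S$ is a real submanifold with $T_{b_0}B=T_{b_0}S\otimes\C$.

Let $v\in T_{b_0}S$. Then $\varphi(v)$ is a real class in $F^1$. If $dz(v)=0$, its residues vanish by \eqref{e:residue}. In this case $\varphi(v)=0$ by (H1), and so $v=0$. By (R2) we have $|\tau_i|=1$ on $S$. Thus $\dlog z$ maps $T_{b_0}S$ injectively into $i\R^k$, and so it is injective on $T_{b_0}B$. Since $k\leq m$, the first statement follows. Finally, the antiholomorphic functions $z_j\circ\sigma$ and $1/\ov z_j$ agree on $S$, hence everywhere.
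\end{proof}

Replace $B$ by the open set on which $z$ is \'etale. Let $E\subset H$ be the span of the differences $\nu(b)-\nu(b')$ for $b,b'\in U$. By analytic density it suffices to take $b$ and $b'$ special. Therefore {\it $E$ is defined over $\Q$}.

On the universal covering of $B$ we may regard $\varphi$ as a $\rho$-equivariant holomorphic 1-form with values in $H$. By \eqref{e:periodmap} and analytic continuation, its values span $E$. Therefore {\it $E$ is invariant under $\rho$}.

We now make the reflection global. Let $B^*$ be the complex conjugate variety of $B$. Let $B'$ be the connected component through $(b_0,b_0)$ of the algebraic variety
$$\{(b,b')\in B\times B^*:\ z_j(b)\,\ov{z_j(b')}=1,\ \ 1\leq j\leq m\}.$$
It is \'etale over both factors. Denote by $p_1,p_2:B'\to B$ the projections; the first is holomorphic and the second antiholomorphic. They give two representations $\rho_1$, $\rho_2$ of $\pi_1(B')$ on $H$.

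\begin{Prop}\label{P:equal}
The representations $\rho_1$ and $\rho_2$ coincide on $E$.
\end{Prop}

\begin{proof}
Near the base point $p_2=\sigma\circ p_1$. By Proposition~\ref{P:reflection} we have $p_1^*\varphi=\ov{p_2^*\varphi}$ there, and hence on the whole universal covering of $B'$. The left side is $\rho_1$-equivariant. The right side is $\rho_2$-equivariant, because $\rho_2$ is real. Their common values span $E$.
\end{proof}

\subsection{Monodromy}

Let $H_0\subset H$ be the first cohomology of the compact fiber $\ov\cX_{b_0}$, and put $E_0=E\cap H_0$. The residues embed $H/H_0$ in $\C^l$, so the monodromy acts trivially on $H/H_0$.

\begin{Prop}\label{P:monodromy}
The monodromy group of $E$ is finite.
\end{Prop}

\begin{proof}
We first treat $E_0$. Each of $\rho_1$, $\rho_2$ underlies a polarizable variation of Hodge structure of weight one on $B'$ with fiber $H_0$. The first comes from the family $\ov\cX$, the second from its complex conjugate. At the base point their Hodge decompositions differ by the interchange of $H^{1,0}$ and $H^{0,1}$.

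Let $V\subset E_0$ be an irreducible complex subrepresentation of $\rho_1=\rho_2$. By (H3) it carries a polarizable complex variation of Hodge structure, unique up to a shift of indices. Suppose this has more than one Hodge component. Since $H_0$ has only two, $V$ has exactly two, and its multiplicity space in $H_0$ is of a single Hodge type. Then every copy of $V$ in $H_0$ is a subvariation, and this holds for both of our variations. By uniqueness, the top component of $V$ equals both $V\cap H^{1,0}$ and $V\cap H^{0,1}$, which is absurd.

So $V$ has one Hodge component, and its polarization makes it unitary. Thus $E_0$ is a sum of unitary representations. It also contains an invariant lattice, so $\pi_1(B')$ acts on it through a finite group. The image of $\pi_1(B')$ in $\pi_1(B)$ has finite index, because $p_1$ is dominant. After passing to a finite unramified covering of $B$, lifting $b_0$, and forming $B'$ anew, we may assume that the monodromy fixes $E_0$ pointwise.

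Now take an integral class $\kappa\in E$. The formula $\lambda(\gamma)=\rho(\gamma)\kappa-\kappa$ defines a homomorphism $\lambda:\pi_1(B)\to E_0$. The residue divisor of $\kappa$ gives a section of $\Pic^0(\ov\cX/B)$. By (H2), a logarithm of this section changes by $\pm\lambda(\gamma)$ along $\gamma$. Compose the section with the homomorphism of (H4). We get a morphism $g:B\to A$ to an abelian variety, and the map $g_*$ on first homology is $\lambda$ followed by an injection.

By Proposition~\ref{P:equal}, $gp_1$ and $gp_2$ induce the same map on $H_1(B')$. Let $\omega$ be a holomorphic 1-form on $A$. On a smooth compactification of $B'$ the form $(gp_1)^*\omega$ is holomorphic and $(gp_2)^*\omega$ is antiholomorphic. They have the same periods, so both vanish. Hence $g$ is constant and $\lambda=0$.
\end{proof}

From now on we assume that the monodromy of $E$ is trivial.

\begin{Prop}\label{P:units}
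After replacing $B$ by a connected variety \'etale over it, and the $z_j$ by their roots of some order $N_0$, there are invertible functions $w_1,\dots,w_m$ on $\cX$ such that
$$\varphi(v)=-\sum_{j=1}^m\dlog z_j(v)\cdot\dlog w_j|_{\cX_b}$$
for all $b\in B$ and $v\in T_bB$.
\end{Prop}

\begin{proof}
By (H4) the subspace $E\cap F^1H^1(\cX_b,\C)$ does not depend on $b$. It contains all the $\varphi(v)$, so it is the whole of $E$.

Let $\kappa\in E$ be integral. By (H2) its residue divisor is principal on every fiber. After shrinking $B$, it is the divisor of a function $w$ on $\ov\cX$, which is invertible on $\cX$. On each fiber $\kappa-\frac1{2\pi i}\dlog w$ is a real class in $F^1$ without residues, so it is zero by (H1).

By (H1) the residue map is also injective on $E$. Write $\varphi=\sum_j\dlog z_j\otimes\psi_j$, where the $\psi_j$ take values in $E$. By \eqref{e:residue} the residues of $\psi_j$ are constant integers. Hence $\psi_j$ is constant and equals $2\pi i$ times a rational class in $E$. So $\psi_j=-\frac1{N_0}\dlog w_j$ for some integer $N_0\geq1$ and invertible functions $w_j$. Extracting $N_0$-th roots of the $z_j$ completes the proof.
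\end{proof}

\subsection{Main theorem}

We need one remark on fillings. Let $\Lambda\subset\T_{n+k}$ be a Lagrangian. The symplectic form vanishes on a resolution of $\Lambda$, hence on every subvariety of $\Lambda$. It follows that $\Omega$ vanishes on the projection of $\Lambda\cap\{z=\zeta\}$ to $\T_n$, so this projection has dimension at most $n$. Therefore any irreducible $n$-dimensional subvariety of its closure is a filling. By B\'ezout's theorem there are at most $\deg\Lambda$ fillings at each $\zeta$.

\begin{Th}\label{T:family}
There are a quantizable Lagrangian $\Lambda\subset\T_{n+m}$, an integer $N\geq1$, and a dense open subset $Z'\subset Z$ with the following property. If $c(L)\in\Sig\cap Z'$ and $L$ has level $r$, then $L$ is a filling of $\Lambda$ at a point $\zeta$ with $\zeta^{Nr}=1$, and $Nr\,\xi|_L=0$.
\end{Th}

\begin{proof}
The map $\cX\to(\C^\times)^n\times B$ given by $x$ and the projection is dominant and generically finite. Torsion points are Zariski dense in $(\C^\times)^n$. So, after one more \'etale base change, $\cX\to B$ has a section $\iota$ on which $x$ is a constant point of finite order. Dividing $w_j$ by a function on $B$, we may assume that $w_j\circ\iota=1$. On $\cX$ put
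$$\xi'=\xi+\sum_{j=1}^m\{z_j,w_j\},\qquad \Omega'=\Omega+\sum_{j=1}^m\dlog z_j\wedge\dlog w_j.$$

The form $\Omega'$ vanishes on the fibers. By Proposition~\ref{P:units} it vanishes as soon as one of its arguments is tangent to a fiber. Since it is closed and the fibers are connected, it is the pull-back of a form on $B$. But $\iota^*\Omega'=0$, because $x$ and $w$ are constant on the section. Hence $\Omega'=0$.

The period character $\nu'$ of $\xi'$ is therefore defined on $H_1(\cX,\Z)$. This group is finitely generated, and it is generated by loops in the section and loops in one special fiber. On the section $\xi'$ has finite order, since the $x_i$ are roots of unity and $w_j=1$. On a special fiber it has finite order, since $\xi$ does and the $z_j$ are roots of unity. So $\nu'$ has finite order, say $N_1$.

Let $\Lambda$ be the closure of the image of $(x,y,z,w):\cX\to\T_{n+m}$. The $n+m$ functions $x_i$, $z_j$ are algebraically independent. Hence $\cX\to\Lambda$ is generically finite and $\Lambda$ is a Lagrangian. Every loop in a small enough dense open subset of $\Lambda$ has a multiple that lifts to $\cX$. Thus $\Lambda$ is quantizable.

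Let $Z'$ be the image of $B$, and put $N=N_0N_1$. Let $b$ be special and let $L=L_b$ have level $r$. Put $\zeta=z(b)$. Each $\zeta_j^{N_0}$ is a monomial in tame symbols of $\xi|_L$, so $\zeta^{N_0r}=1$. The fiber $\cX_b$ maps into $\Lambda\cap\{z=\zeta\}$ and projects onto a dense subset of $L$. Hence $L$ is a filling of $\Lambda$ at $\zeta$.

Finally, $Nr\,\xi=Nr\,\xi'$ on $\cX_b$. This is a class of finite order with trivial period character, so it vanishes by (K2).
\end{proof}

\begin{proof}[Proof of Theorem B]
We show by induction on $\dim Z$ that the statement holds for all $L$ with $c(L)\in\Sig\cap Z$, where $Z$ is any closed subvariety of $\C^q$. Replacing $Z$ by the components of the Zariski closure of $\Sig\cap Z$, we may assume that $Z$ is irreducible and that $\Sig\cap Z$ is dense in it. If $Z$ is a point $c(L)$, take $\Lambda=L$ and let $N$ be the order of $\xi|_L$. Otherwise apply Theorem~\ref{T:family} to $Z$ and the induction hypothesis to $Z\setminus Z'$. Take a common multiple of the resulting integers $N$. The case $Z=\C^q$ is the theorem.
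\end{proof}

\begin{Cor}\label{C:level}
There is a constant $C=C(n,d)$ such that, for every $r$, at most $Cr^C$ $K_2$-Lagrangians in $\T_n$ have degree at most $d$ and level $r$. Each of them is defined over an extension of $\Q(e^{2\pi i/r})$ of degree at most $C$.
\end{Cor}

\begin{proof}
There are $(Nr)^{k_j}$ choices of $\zeta$ for $\Lambda_j$, and at most $\deg\Lambda_j$ fillings at each. The $\Lambda_j$ are defined over one finitely generated field $K_0$. The automorphisms of $\C$ over $K_0(e^{2\pi i/Nr})$ permute the fillings of $\Lambda_j$ at $\zeta$. Their restrictions to $\ov\Q$ form a subgroup of index at most $N[K_0\cap\ov\Q:\Q]$ in $\Gal(\ov\Q/\Q(e^{2\pi i/r}))$.
\end{proof}

\section{Application to Eigenvalue Varieties}\label{S:application}

We now draw the consequences for representations of 3-manifold groups. Let $M$ be a compact connected oriented 3-manifold whose boundary consists of $h$ tori. Choose a positively oriented basis $\alpha_i,\beta_i$ of the fundamental group of each torus. Fix $\ell\geq2$ and put $n=h(\ell-1)$.

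Consider a representation $\pi_1(M)\to SL_\ell(\C)$ together with, for each $i$, a complete flag in $\C^\ell$ preserved by $\alpha_i$ and $\beta_i$. Let $a_{i1},\dots,a_{i\ell}$ and $b_{i1},\dots,b_{i\ell}$ be the eigenvalues of $\alpha_i$ and $\beta_i$, ordered by the flag. The numbers
$$x_{ij}=a_{ij},\qquad y_{ij}=b_{ij}/b_{i\ell},\qquad 1\leq i\leq h,\quad 1\leq j<\ell,$$
define a point of $\T_n$.

\begin{Def}
The {\it eigenvalue variety} $\cE_\ell(M)$ is the union of the $n$-dimensional components of the Zariski closure of the set of all such points.
\end{Def}

It is defined over $\Q$. For $\ell=2$ it is, up to an isogeny of the torus, the top-dimensional part of Tillmann's eigenvalue variety \cite{Ti}; if also $h=1$, it is the curve of the $A$-polynomial. The next statement is well known (compare \cite{CCGLS, DGG}). We include the proof for completeness.

\begin{Prop}\label{P:eigen}
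Every component $L$ of $\cE_\ell(M)$ is a $K_2$-Lagrangian.
\end{Prop}

\begin{proof}
The generic point of $L$ comes from a representation with flags over an algebraic closure $K$ of $\C(L)$. The class of $\p M$ maps to zero in $H_2(SL(K),\Z)=K_2(K)$, and this group injects into $H_2(GL(K),\Z)$. The upper triangular subgroup of $GL_\ell(K)$ has the same homology as the diagonal subgroup \cite{NS}. So the class of the $i$-th torus may be computed from the diagonal parts of $\alpha_i$ and $\beta_i$. By \cite{M}, \S8, it equals, up to a sign independent of $i$,
$$\sum_{j\leq\ell}\{a_{ij},b_{ij}\}=\sum_{j<\ell}\{x_{ij},y_{ij}\}.$$
Hence $\xi=0$ in $K_2(K)$, and (K1) applies.
\end{proof}

\begin{Th}\label{T:manifolds}
Fix $h$, $\ell$, and $d$, and let $M$ and the bases vary.
\begin{enumerate}
\item Only finitely many subvarieties of $\T_n$ of degree at most $d$ occur as $\cE_\ell(M)$.
\item The components of degree at most $d$ of all the $\cE_\ell(M)$ are fillings of finitely many quantizable Lagrangians. Each of them is defined over an extension of bounded degree of a cyclotomic field.
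\end{enumerate}
\end{Th}

\begin{proof}
If $\cE_\ell(M)$ has degree at most $d$, it has at most $d$ components, and $\Gal(\ov\Q/\Q)$ permutes them. So each component is defined over a field of degree at most $d$, and Theorem~A gives the first statement. The second follows from Theorem~B and Corollary~\ref{C:level}.
\end{proof}

\section{Appendix: Symbols, Periods, and Hodge Theory}

This appendix states the standard results used above.

\subsection{Symbols and periods}

For a discrete valuation $v$ of a field, the {\it tame symbol} $\p_v$ is the homomorphism from $K_2$ of the field to the multiplicative group of the residue field given by
$$\p_v\{f,g\}=(-1)^{v(f)v(g)}\,\ov{f^{v(g)}/g^{v(f)}}.$$

Let $f_i$, $g_i$ be invertible functions on a smooth connected variety $X$ such that $\sum\dlog f_i\wedge\dlog g_i=0$. For a loop $\gamma$ based at $p$ put
\begin{equation}\label{e:regulator}
\nu(\gamma)=\sum_i\Big(\int_\gamma\log f_i\,\dlog g_i-\log g_i(p)\int_\gamma\dlog f_i\Big).
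\end{equation}
This defines a homomorphism $H_1(X,\Z)\to\C/4\pi^2\Z$, the {\it period character}. It is compatible with pull-backs. It depends only on the class $\sum\{f_i,g_i\}$ in $K_2(\C(X))$ and is additive in this class \cite{Be, D3}. Direct computation gives the following.

\begin{itemize}
\item[(R1)] $\operatorname{Im}\nu(\gamma)=\int_\gamma\sum(\log|f_i|\,d\arg g_i-\log|g_i|\,d\arg f_i)$.
\item[(R2)] If $\gamma$ is a small loop around a prime divisor on a model of $X$, then $\exp(\nu(\gamma)/2\pi i)$ is the tame symbol along this divisor.
\item[(R3)] In a family, the derivative of $\nu(\gamma)$ along a tangent vector of the base is the integral over $\gamma$ of the contraction of $\sum\dlog f_i\wedge\dlog g_i$ with a lift of this vector.
\end{itemize}

\begin{Def}\label{D:quant}
A Lagrangian is {\it quantizable} if the period character of $\xi$ has finite order on some (equivalently, every) smooth dense open subset of it.
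\end{Def}

By (R1), $\eta$ is exact on the smooth part of a quantizable Lagrangian. We also use two facts about torsion.

\begin{itemize}
\item[(K1)] For any extension of fields, the kernel of the induced map on $K_2$ is a torsion group \cite{BT}.
\item[(K2)] A class of finite order in $K_2(\C(X))$ with trivial period character is zero.
\end{itemize}

Indeed, by Suslin's theorem \cite{Su} a class killed by $t$ has the form $\{\zeta,f\}$, where $\zeta$ is a primitive $t$-th root of unity. If its period character is trivial, all winding numbers of $f$ are divisible by $t$. Then $f$ is a $t$-th power and the class vanishes.

\subsection{Hodge theory}

Let $X$ be the complement of a simple normal crossing divisor in a smooth connected projective variety $\ov X$.

\begin{itemize}
\item[(H1)] The logarithmic 1-forms embed in $H^1(X,\C)$ with image $F^1$. The kernel of the residue map is $H^1(\ov X,\C)$, and it meets $F^1$ in $H^{1,0}(\ov X)$ \cite{D1}. In particular, a real class in $F^1$ with zero residues is zero.
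\item[(H2)] For $\kappa\in H^1(X,\Z)$, the {\it residue divisor} has as coefficients the values of $\kappa$ on small loops around the boundary components. Its class lies in $\Pic^0(\ov X)$. The image of $\kappa$ in
$$H^1(X,\C)/F^1=H^1(\ov X,\mathcal O)$$
is, up to sign, a logarithm of this class, where $\Pic^0(\ov X)=H^1(\ov X,\mathcal O)/H^1(\ov X,\Z)$. This is the reciprocity law for differentials of the first and third kinds; see \cite{BS}.
\end{itemize}

Now let $B$ be a smooth connected quasi-projective variety.

\begin{itemize}
\item[(H3)] The local system of a polarizable complex variation of Hodge structure on $B$ is a sum $\bigoplus V_i\otimes W_i$, with $V_i$ irreducible and pairwise non-isomorphic and $W_i$ constant. Each $V_i$ carries a polarizable complex variation, unique up to a shift of indices. The $W_i$ carry Hodge structures for which the decomposition is one of variations (\cite{D2}, 1.12--1.13).
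\item[(H4)] Let $\cX\subset\ov\cX$ be the complement of a relative simple normal crossing divisor in a smooth projective family over $B$. The monodromy invariants in $H^1(\cX_b)$ form a mixed Hodge structure independent of $b$ (\cite{SZ}, \S4). There are an abelian variety $A$ and a homomorphism $\Pic^0(\ov\cX/B)\to A\times B$ whose effect on rational first homology is injective on the monodromy invariants (\cite{D1}, \S4).
\end{itemize}

\begin{thebibliography}{CCGLS}

\bibitem[BS]{BS} L. Barbieri-Viale, V. Srinivas, {\it Albanese and Picard 1-motives}, M\'em. Soc. Math. Fr. 87 (2001).

\bibitem[BT]{BT} H. Bass, J. Tate, {\it The Milnor ring of a global field}, in: Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973.

\bibitem[Be]{Be} A. Beilinson, {\it Higher regulators and values of $L$-functions of curves}, Funct. Anal. Appl. 14 (1980).

\bibitem[BP]{BP} P. Brosnan, G. Pearlstein, {\it On the algebraicity of the zero locus of an admissible normal function}, Compos. Math. 149 (2013).

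\bibitem[CCGLS]{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long, P. Shalen, {\it Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994).

\bibitem[CL]{CL} D. Cooper, D. Long, {\it The $A$-polynomial has ones in the corners}, Bull. London Math. Soc. 29 (1997).

\bibitem[D1]{D1} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[D2]{D2} P. Deligne, {\it Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.

\bibitem[D3]{D3} P. Deligne, {\it Le symbole mod\'er\'e}, Publ. Math. IH\'ES 73 (1991).

\bibitem[DGG]{DGG} T. Dimofte, M. Gabella, A. Goncharov, {\it $K$-decompositions and 3d gauge theories}, J. High Energy Phys. (2016), no. 11.

\bibitem[F]{F} M. Fekete, {\it \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. 17 (1923).

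\bibitem[GM]{GM} A. Guilloux, J. March\'e, {\it Volume function and Mahler measure of exact polynomials}, Compos. Math. 157 (2021).

\bibitem[GS]{GS} S. Gukov, P. Su{\l}kowski, {\it A-polynomial, B-model, and quantization}, J. High Energy Phys. (2012), no. 2.

\bibitem[H]{H} L. H\"ormander, {\it An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[L]{L} M. Laurent, {\it \'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).

\bibitem[MZ]{MZ} D. Masser, U. Zannier, {\it Torsion anomalous points and families of elliptic curves}, Amer. J. Math. 132 (2010).

\bibitem[M]{M} J. Milnor, {\it Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton, 1971.

\bibitem[NS]{NS} Yu. Nesterenko, A. Suslin, {\it Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Math. USSR Izv. 34 (1990).

\bibitem[SZ]{SZ} J. Steenbrink, S. Zucker, {\it Variation of mixed Hodge structure I}, Invent. Math. 80 (1985).

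\bibitem[Su]{Su} A. Suslin, {\it Torsion in $K_2$ of fields}, $K$-Theory 1 (1987).

\bibitem[Th]{Th} W. Thurston, {\it The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1980.

\bibitem[Ti]{Ti} S. Tillmann, {\it Boundary slopes and the logarithmic limit set}, Topology 44 (2005).

\end{thebibliography}

\end{document}
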